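\documentclass[12pt]{article}
\title{The Local Semicircle Law for\\ Random Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\semi}{\mathfrak{semi}}
\newcommand{\leb}{\mathfrak{Leb}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Angel, Holroyd, Romik and Vir\'ag showed that the swaps of a uniform
$n$-element sorting network are asymptotically uniform in time and
semicircular in space. We prove that this law holds simultaneously in all
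space-time windows, down to polylogarithmic size and up to the edge. The rate
of convergence on the global scale is $1/n$ up to a power of $\log n$, which is
best possible. We also couple the swap locations with independent semicircular
variables so that, for every $m$, the first $m$ terms of the two sequences have
the same counts in every interval up to an error $(1+m/n)(\log n)^C$. The main
tool is a martingale, indexed by space, that controls the effect of promotion
on a random Young tableau.
\end{abstract}

\section{Introduction}

Let $n\ge3$ and $N:=\binom n2$. An $n$-element {\bf sorting network} is a
sequence $(s_1,\dots,s_N)$ in $\{1,\dots,n-1\}$ such that the product of the
adjacent transpositions $(s_k\ \ s_k+1)$, taken in order, is the reverse
permutation. Throughout, the network is chosen uniformly at random. We write
\[
y_k:=2s_k/n-1
\]
for the $k$th {\bf scaled swap location}, and call its $n-1$ possible values
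{\bf sites}. The {\bf scaled swap process} $\eta$ is the uniform probability
measure on the points $(k/N,y_k)$. Let $\semi$ be the measure with density
$\frac2\pi\sqrt{1-y^2}$ on $[-1,1]$, and let $\leb$ be Lebesgue measure on
$[0,1]$.

The law of large numbers of Angel, Holroyd, Romik and Vir\'ag
\cite[Theorem 2]{AHRV} states that $\eta\Longrightarrow\leb\times\semi$ as
$n\to\infty$. Our first result gives an error bound on every scale.

\begin{thm}[Local semicircle law]\label{T:local}
There is an absolute constant $C$ such that, for all $n\ge3$ and $K\ge\log n$,
the following holds with probability at least $1-e^{-K}$. For every $m$, every
set $I\subseteq\{1,\dots,N\}$ of $m$ consecutive times, and every interval
$J\subseteq[-1,1]$,
\begin{multline*}
\big|\#\{k\in I:y_k\in J\}-m\,\semi(J)\big|\\
\le K^C\Big(1+\sqrt{m\,\semi(J)}+\frac mn\sup_{y\in J}\sqrt{1-y^2}\Big).
\end{multline*}
\end{thm}

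Thus the semicircle law has vanishing relative error in every window for which
both the number of sites and the predicted number of swaps exceed a suitable
power of $\log n$. On the global scale we obtain the exponent of the rate of
convergence.

\begin{cor}[Rate of convergence]\label{C:rate}
There is an absolute constant $C$ such that, with probability at least
$1-n^{-\log n}$,
\[
\frac1n\le\sup_{R}\big|\eta(R)-(\leb\times\semi)(R)\big|
\le\frac{(\log n)^C}{n},
\]
where $R$ ranges over all products of two intervals.
\end{cor}

Our second theorem identifies the square-root term in Theorem \ref{T:local} as
the fluctuation of an independent sample.

\begin{thm}[Coupling with independent swaps]\label{T:couple}
There is an absolute constant $C$ such that, for each $n\ge3$, the uniform
sorting network can be coupled with independent variables $\xi_1,\dots,\xi_N$
of law $\semi$ in the following way. For every $K\ge\log n$, with probability
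at least $1-e^{-K}$,
\[
\big|\#\{k\le m:y_k\in J\}-\#\{k\le m:\xi_k\in J\}\big|
\le K^C\Big(1+\frac mn\Big)
\]
for all $m\le N$ and all intervals $J$.
\end{thm}

\begin{cor}[Brownian bridge]\label{C:bridge}
There is an absolute constant $C$ such that, if $n\to\infty$ and
$(\log n)^C\le m\le N/(\log n)^C$, then
\[
\frac{\#\{k\le m:y_k\le y\}-m\,\semi[-1,y]}{\sqrt m}
\Longrightarrow B\big(\semi[-1,y]\big)
\]
as processes in $y\in[-1,1]$ under the uniform norm, where $B$ is a standard
Brownian bridge.
\end{cor}

\subsection*{Remarks}

\paragraph{Sharpness.}
None of the three terms in Theorem \ref{T:local} can be dropped. The first and
third are forced by taking $J$ to be a single site. By Theorem \ref{T:couple},
the second is the true order of the fluctuations whenever $\semi(J)\le1/2$ and
this term is much larger than $K^C(1+m/n)$. Single sites also show that the
error in Theorem \ref{T:couple} is optimal for every $m$, apart from the factor
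$K^C$.

Corollary \ref{C:bridge} is false for $m=N$. Indeed, an identity of Fomin and
Kirillov \cite{FK} can be written as
\[
\E\prod_{k=1}^N(x+y_k)=\prod_{1\le i<j\le n}\Big(x+\frac{i+j-1-n}{n}\Big).
\]
Comparing coefficients of $x^{N-2}$ gives $\E(\sum_k y_k)^2\sim N/12$, whereas
$\E(\sum_k\xi_k)^2=N/4$.

\paragraph{History and connections.}
The proof in \cite{AHRV} combines the bijection of Edelman and Greene \cite{EG}
with the limit shape theorem of Pittel and Romik \cite{PR}. The conjectures of
\cite{AHRV} on sine curves, permutation matrices and great circles were proved
by Dauvergne \cite{D}, following Dauvergne and Vir\'ag \cite{DV}. The limit in
windows of bounded width was constructed by Angel, Dauvergne, Holroyd and
Vir\'ag \cite{ADHV} and by Gorin and Rahman \cite{GR}. These limit theorems
concern the two extreme scales, and we know of no published error bound for the
law of large numbers. For tableaux themselves, Raposo \cite{R} describes the
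global fluctuations, and Ma\'slanka and \'Sniady \cite{MS} obtain limit shapes
of sliding paths in the square.

\paragraph{About the proofs.}
The first $m$ swaps are read from a layer of a staircase tableau of depth about
$d=m/n$. Before it is read, an entry may slide about $d$ places sideways. The
argument of \cite{AHRV} treats as an error all entries that could cross an
endpoint of $J$, and there are about $d^2$ of these. We show that the net
number that cross has fluctuations of order at most $d$, up to logarithms.

We split this net flux into contributions from blocks of space, which we reveal
from left to right. The contributions are martingale differences up to small
errors (Proposition \ref{P:mart}). The resulting square-root cancellation
bounds the fluctuations on one scale by half of those on a smaller scale, after
normalization, and an induction finishes the argument.

Several ingredients are borrowed. The reduction to short times by stationarity
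is from \cite{AHRV}. Continuous time, and the splitting of a thin layer into
pieces that do not interact, are used in \cite{ADHV,GR}. Lemma \ref{L:rigid}
applies the method of characteristics from random matrix theory \cite{HL,SW} to
the Burgers equation that Kerov \cite{Ke1} associated with growing diagrams.

\paragraph{What is not proved.}
We do not remove the logarithmic factors. It is natural to expect that the
third term in Theorem \ref{T:local} disappears if $\semi(J)$ is replaced by
$\P(y_1\in J)$, but our method does not give this. Nor does it address the
fluctuations of individual trajectories.

\section{Preliminaries}

We use the following facts from \cite[Sections 2 and 4]{AHRV}. The sequence
$(y_k)$ is stationary, and its law is invariant under time reversal and under
$y\mapsto-y$. Moreover
\begin{equation}\label{eq:site}
\P(s_1=j)=\frac{8\sqrt{j(n-j)}}{\pi n(n-1)}
\Big(1+O\Big(\frac1{\min(j,n-j)}\Big)\Big),
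\end{equation}
and the last factor lies in $[1/2,2]$. Summing, we get for every interval
$J\subseteq[-1,1]$
\begin{equation}\label{eq:mean}
\max_{y\in J}\P(y_1=y)+\big|\P(y_1\in J)-\semi(J)\big|
\le\frac Cn\sup_{y\in J}\sqrt{1-y^2}.
\end{equation}

\paragraph{Conventions.}
The letter $C$ denotes absolute constants that may change from line to line. By
increasing $C$ in the theorems, we may assume that $K$ is an integer exceeding
any given absolute constant, and that
\[
\log n\le K\le n^{1/100}.
\]
(For larger $K$ both theorems are trivial.) Put
\[
r:=K^3,\qquad A:=10r,\qquad \kappa:=K^6,\qquad \Theta:=K^{10}.
\]
For a random variable $V$ let $\ol V:=V-\E V$. For a number $B>0$ write
\[
V\prec B\qquad\text{if}\qquad \|V\|_K\le K^CB,
\]
where $\|\cdot\|_K$ is the $L^K$ norm. By Markov's inequality this implies
$|V|\le K^{C+1}B$ outside an event of probability $K^{-K}$, which is small
enough for a union bound over $n^C$ cases. If $|V|\le n^C$, then an event of
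probability at most $e^{-K^4}$ contributes at most $1$ to $\|V\|_K$.

\paragraph{Martingales.}
For martingale differences $\zeta_i$, Burkholder's inequality \cite{B} and the
triangle inequality in $L^{K/2}$ give
\begin{equation}\label{eq:burk}
\Big\|\sum_i\zeta_i\Big\|_K\le K\Big(\sum_i\|\zeta_i\|_K^2\Big)^{1/2}.
\end{equation}
Let $\cM$ be a compensated sum of jumps in continuous time, with predictable
quadratic variation $\langle\cM\rangle$. If the jumps are bounded by $\alpha$
and $\langle\cM\rangle\le\sigma^2$, then \cite{vdG}
\begin{equation}\label{eq:freed}
\P\big(\sup_t|\cM_t|\ge u\big)\le2\exp\Big(-\frac{u^2}{2\sigma^2+2\alpha u}\Big).
\end{equation}
If the jumps are bounded by $1$, then
\begin{equation}\label{eq:rosen}
\|\cM_t\|_K\le CK\big(1+\|\langle\cM\rangle_t^{1/2}\|_K\big).
\end{equation}
This standard bound follows by expanding $|\cM|^K$ to second order at each jump
and using the inequalities of H\"older and Doob.

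\paragraph{Test functions.}
We use the coordinate $ny\in[-n,n]$, and work within distance $b$ of its right
endpoint. Until Section \ref{S:local}, $b$ is any fixed number in
$[\Theta,3n]$. Set
\[
\varrho:=\sqrt{nb},\qquad \tau_\ell:=\frac{\ell}{\Theta\varrho}.
\]
By \eqref{eq:site}, the expected number of swaps at any site in this region is
at most $C\varrho$. Note that $\tau_b\le2/\Theta$.

Let $\Theta\le\ell\le b$ and $x\ge n-b$, and let $f\in C^{r+1}(\R)$ satisfy
\[
f=0\text{ on }(-\infty,x],\qquad
\|f^{(q)}\|_\infty\le(A/\ell)^q\quad(0\le q\le r+1).
\]
We call $f$ an {\bf $\ell$-step at $x$} if it is constant on $[x+\ell,\infty)$,
and an {\bf $\ell$-bump at $x$} if it vanishes on $[x+4\ell,\infty)$. Only the
values on $[-n,n]$ will matter, so all statements are trivial when $x\ge n$.

Let $\chi$ be the distribution function of a sum of $r+2$ independent uniform
variables on $[0,1/(r+2)]$. It rises from $0$ to $1$ on $[0,1]$, and
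$\|\chi^{(q)}\|_\infty\le(2r+4)^q\le(A/4)^q$ for $q\le r+1$. Put
$\chi_{x,\ell}(u):=\chi((u-x)/\ell)$. If $F$ is an $\ell$-step at $x$ with
final value $\alpha$, and $\ell_i:=2^i\ell$, then
\begin{equation}\label{eq:dyadic}
F=(F-\alpha\chi_{x+\ell,\ell})
+\sum_{i\ge0}\alpha\,(\chi_{x+\ell_i,\ell_i}-\chi_{x+\ell_{i+1},\ell_{i+1}}).
\end{equation}
The terms with $\ell_i\ge b$ vanish on $[-n,n]$. So on $[-n,n]$ the step $F$ is
a sum of at most $CK$ bumps at $x$, with scales between $\ell$ and $b$.

\section{Young tableaux and the Edelman-Greene bijection}\label{S:EG}

Let $\triangle_n$ be the Young diagram $(n-1,\dots,1)$. The {\bf content} of
the cell $(i,j)$ is $j-i$. The {\bf word} of a standard tableau, of straight or
skew shape, lists the contents of its cells in decreasing order of their
entries. Given the shape, the word determines the tableau. Let
$(c_1,\dots,c_N)$ be the word of a uniform standard tableau $Q$ of shape
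$\triangle_n$.

Consecutive letters of a word are distinct, and they differ by $1$ exactly when
their cells are adjacent. The {\bf toggle} $\theta_i$ interchanges letters $i$
and $i+1$ if they differ by at least $2$, and otherwise does nothing. It is an
involution on the tableaux of any given shape. Sch\"utzenberger's promotion
operator is $\Phi=\theta_{N-1}\circ\dots\circ\theta_1$; see \cite{St}.

The theorem of Edelman and Greene \cite{EG}, as stated in
\cite[Section 4]{AHRV} and with time reversed, says the following. If $s_k$ is
the column of the largest entry of $\Phi^{k-1}Q$, then $(s_1,\dots,s_N)$ is a
uniform sorting network. The corner in column $j$ has content $2j-n$. Hence
\[
e_k:=ny_k\quad\text{is the first letter of the word of }\Phi^{k-1}Q.
\]

\paragraph{Tokens.}
Place token $k$ on the $k$th letter of the word, and let $\theta_i$ always
interchange the tokens in positions $i$ and $i+1$. We say that these two tokens
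{\bf meet}. The {\bf value} of a token is the letter under it. So two tokens
that meet trade their values if these differ by $1$, and otherwise keep them.

The $k$th promotion takes token $k$ past tokens $k+1,\dots,N$, and then past
earlier tokens, which does not affect any later $e_j$. We may therefore compute
the network as follows. Token $k$ starts with value $c_k$, each pair of tokens
meets once, and $e_k$ is the value of token $k$ just after it has met tokens
$1,\dots,k-1$. Meetings of disjoint pairs commute. Hence they may be performed
in any order in which each token meets its partners in increasing order.

\paragraph{Continuous time.}
Let $t_1<\dots<t_N$ be the order statistics of $N$ independent uniform
variables on $[0,1]$, independent of $Q$. Token $k$ carries the time $t_k$.
Define
\[
X(f,t):=\sum_{t_k\le t}f(e_k),\qquad
Y(f,t):=\sum_{t_k\le t}f(c_k),\qquad Z:=X-Y.
\]
By stationarity, $X(f,s+t)-X(f,s)$ has the law of $X(f,t)$. Thus for every
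positive integer $j$,
\begin{equation}\label{eq:split}
\|\ol X(f,t)\|_K\le j\,\|\ol X(f,t/j)\|_K.
\end{equation}

Remove the $k$th cell of the word from $\triangle_n$ at time $t_k$, and let
$\lambda_t$ be the diagram left at time $t$. The removal times are uniformly
distributed subject to decreasing along rows and columns. Let $P(\lambda)$ be
the number of standard tableaux of shape $\lambda$ divided by $|\lambda|!$. The
admissible assignments of times in $(t,1]$ to the cells of $\lambda$ have
volume $P(\lambda)(1-t)^{|\lambda|}$. So $(\lambda_t)$ is a Markov process, in
which the corner of content $c$ is removed at rate
\[
\rho_t(\{c\}):=\frac{P(\lambda_t-c)}{(1-t)P(\lambda_t)}.
\]
Here $\lambda-c$ is $\lambda$ without that corner, and the rate is zero if
there is no such corner. We regard $\rho_t$ as a measure and write $\rho_t(f)$
for the integral of $f$. Its mass is $|\lambda_t|/(1-t)$, which is at most $2N$
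for $t\le\tau_b$.

Kerov's form of the hook formula \cite{Ke2} is
\begin{equation}\label{eq:kerov}
R_\lambda(z):=z\prod_{(i,j)\in\lambda}\Big(1-\frac1{(z-j+i)^2}\Big)
=z-\sum_c\frac{P(\lambda-c)}{P(\lambda)}\,\frac1{z-c}.
\end{equation}
We put
\[
U_t(z):=\frac{R_{\lambda_t}(z)}{1-t}=\frac z{1-t}-\int\frac{\rho_t(dc)}{z-c}.
\]
For the staircase the product telescopes, and
\[
U_0(z)^2=\big(z^2-(n-1)^2\big)\prod_{j=1}^{n-1}\big(1-(z+n-2j)^{-2}\big).
\]
Therefore
\begin{equation}\label{eq:U0}
|U_0(z)|\le C|z-n|^{1/2}|z+n|^{1/2}\qquad(\im z\ge1).
\end{equation}

\section{Rigidity for staircase tableaux}

In this section we show that the removal rates are nearly deterministic. Let
$\mathcal D:=\{z:|z-n|\le6b,\ \im z\ge K^4\}$.

\begin{lemma}[Rigidity]\label{L:rigid}
There is an event $\cR$ of probability at least $1-e^{-K^5}$ with the following
properties.
\begin{itemize}
\item[(i)] On $\cR$ we have $|U_t(z)|\le C\varrho$ for all $t\le\tau_b$ and
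$z\in\mathcal D$. Also $\rho_t(J)\le C\varrho|J|$ for all $t\le\tau_b$ and all
intervals $J\subset[n-3b,\infty)$ of length $|J|\ge K^4$.
\item[(ii)] If $f$ is an $\ell$-bump or an $\ell$-step and $t\le\tau_\ell$,
then the values of $\rho_t(f)$ at any two outcomes in $\cR$ differ by at most
$K^C\varrho$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z,z'$ in the upper half-plane, the definition of $U_t$ gives
\begin{gather}
\frac{\im U_t(z)}{\im z}=\frac1{1-t}+\int\frac{\rho_t(dc)}{|z-c|^2},
\label{eq:im}\\
\Big|\frac{U_t(z)-U_t(z')}{z-z'}\Big|
\le\frac12\Big(\frac{\im U_t(z)}{\im z}+\frac{\im U_t(z')}{\im z'}\Big).
\label{eq:lip}
\end{gather}
In particular $|U_t'(z)|\le|U_t(z)|/\im z$.

A {\bf characteristic} is a solution of $\dot z_s=-U_s(z_s)$. Its height
$v_s:=\im z_s$ decreases, and we stop it when $s=\tau_b$ or $v_s=K^4/2$. By
\eqref{eq:im},
\begin{equation}\label{eq:qv}
\int_0^t\!\int\frac{\rho_s(dc)}{|z_s-c|^4}\,ds
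\le\int_0^t\frac{-\dot v_s}{v_s^3}\,ds\le\frac1{2v_t^2}.
\end{equation}
Between removals, $\log U_s(z_s)$ has derivative
\[
\frac1{1-s}-U_s'(z_s)=-\int\frac{\rho_s(dc)}{(z_s-c)^2}.
\]
By \eqref{eq:kerov}, removing a cell of content $c$ increases it by
$(z_s-c)^{-2}+O(|z_s-c|^{-4})$. The two main terms cancel after compensation,
so
\[
\log U_t(z_t)-\log U_0(z_0)=\cM_t+O(v_t^{-2})
\]
for a complex martingale $\cM$. Stop it when the height reaches $v\ge K^4/2$.
Then its jumps are at most $2v^{-2}$, and by \eqref{eq:qv} so is its
predictable quadratic variation. By \eqref{eq:freed}, applied to the real and
imaginary parts, it exceeds $K^3/v$ in modulus with probability at most
$4e^{-K^6/C}$.

Take a union bound over $v=2^iK^4/2\le n^2$, and over starting points in a grid
of mesh $n^{-5}$ in $\{|z_0|\le n^2\}$. We obtain an event $\cR$ of the
required probability on which every characteristic started from the grid
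satisfies
\begin{equation}\label{eq:char}
|\log U_t(z_t)-\log U_0(z_0)|\le CK^3/v_t .
\end{equation}

Now fix an outcome in $\cR$, a time $t\le\tau_b$ and a point $z\in\mathcal D$.
Solve the differential equation backwards from $z_t=z$. Since
$|U_s(z_s)|\le2|z_s|+2N/K^4$, we have $|z_0|\le n^2/2$. Let $z_s'$ be the
characteristic from the nearest grid point. By \eqref{eq:lip}, the quantity
$|z_s-z_s'|(v_sv_s')^{1/2}$ is nonincreasing, so $|z_s-z_s'|\le n^{-3}$ up to
time $t$. As $|(\log U_s)'(w)|\le1/\im w$, the bound \eqref{eq:char} passes to
$z_s$. With $\eps:=K^3/\im z\le1/K$, it gives $U_s(z_s)=(1+O(\eps))U_t(z)$ for
all $s\le t$. Consequently
\begin{equation}\label{eq:burgers}
U_t(z)=(1+O(\eps))\,U_0(z_0),\qquad z_0=z+(1+O(\eps))\,t\,U_t(z).
\end{equation}

{\it Part (i).} Put $u:=|U_t(z)|/\varrho$. Since $t\varrho\le b/\Theta$, we
have $|z_0-n|\le Cb(1+u/\Theta)$ and $|z_0+n|\le Cn(1+u/\Theta)$. Now
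\eqref{eq:U0} and \eqref{eq:burgers} give $u\le C(1+u/\Theta)$, so $u\le C$.
For the second claim we may assume that $J=[x,x+h]$ with $n-3b\le x\le n$ and
$K^4\le h\le3b$. Then $\rho_t(J)\le2h\im U_t(x+ih)$ by \eqref{eq:im}.

{\it Part (ii).} By \eqref{eq:dyadic} it is enough to treat an $\ell$-bump $g$
at $x\le n$. Mark the quantities belonging to the second outcome with a star,
and let $S:=U_t-U_t^*$. Put $h:=\ell/A\ge K^4$, and let $z\in\mathcal D$ have
$\im z=h$. On the segment from $z_0$ to $z_0^*$ we have $|U_0'|\le C\varrho/h$.
So \eqref{eq:burgers} gives
\[
|S(z)|\le C\eps\varrho+\frac{C\varrho t}{h}\big(|S(z)|+C\eps\varrho\big).
\]
As $\varrho t/h\le A/\Theta$ is small, $|S(z)|\le CK^3\varrho/h$. The same
bound holds at $\bar z$.

We pass from $S$ to $g$ by the usual almost analytic extension (see
\cite{BK}),
\[
\tilde g(u+iv):=\sum_{q=0}^rg^{(q)}(u)\frac{(iv)^q}{q!},\qquad
\bar\partial\tilde g=g^{(r+1)}(u)\frac{(iv)^r}{2\,r!}.
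\]
On the strip $|v|\le h$ we have $|\tilde g|\le3$. Write the Cauchy-Pompeiu
formula for $g(c)$ on this strip, and integrate against $\rho_t-\rho_t^*$. We
use the bound just proved on the boundary, and $|S|\le4N/|v|$ inside. This
yields
\[
|\rho_t(g)-\rho_t^*(g)|\le C\ell\,\frac{K^3\varrho}{h}+\frac{C\ell N}{h\,r!}
\le K^C\varrho.\qedhere
\]
\end{proof}

\begin{cor}[Linear statistics]\label{C:lin}
If $f$ is an $\ell$-bump or an $\ell$-step and $t\le\tau_\ell$, then
$\ol{\rho_t(f)}\prec\varrho$. If $g$ is an $\ell$-bump, and $w$ is a
deterministic function supported on $[0,\tau_\ell]$ with $|w|\le1$, then
\[
\ol{\textstyle\sum_kg(c_k)w(t_k)}\prec\ell.
\]
In particular $\ol Y(g,t)\prec\ell$ for $t\le\tau_\ell$.
\end{cor}

\begin{proof}
The first claim is immediate from Lemma \ref{L:rigid}(ii). The sum equals
$\int w(s)\rho_s(g)\,ds$ plus a martingale. The centred integral is
$\prec\varrho\tau_\ell\le\ell$. The martingale has predictable quadratic
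variation at most $C\varrho\ell\tau_\ell\le\ell^2$ on $\cR$, so
\eqref{eq:rosen} applies.
\end{proof}

\section{Conditioning on one side}

Let $\G_a$ be the $\sigma$-field generated by the set of pairs $(t_k,c_k)$ with
$c_k\le a$. Equivalently, it records the removal times of all cells of content
at most $a$. We show that conditioning on $\G_a$ has little effect on the mean
rate of removals to the right of $a$. We need this at each fixed time, and in
particular at time $0$.

For a function $f$ and a bounded random variable $H$, let $\Gamma_f=\Gamma_f^H$
be the density defined by
\[
\E[H\,Y(f,t)]=\int_0^t\Gamma_f(s)\,ds.
\]
Write $\nabla f(c):=f(c)-f(c-1)$.

\begin{lemma}[Smoothness in time]\label{L:smooth}
Suppose that $f$ vanishes on $(-\infty,x]$, where $x\ge n-b$, and that $H$ is
$\G_a$-measurable, where $a\le x-r-1$. Then $\Gamma_f$ is $r$ times
continuously differentiable, and for $q\le r$ and $t\le\tau_b$,
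\[
|\Gamma_f^{(q)}(t)|\le\|H\|_\infty\,(CK^4\varrho)^{q+1}
\sum_{|c|\le n}|\nabla^qf(c)|.
\]
\end{lemma}

\begin{proof}
Consider the vector space with orthonormal basis the diagrams
$\lambda\subseteq\triangle_n$. Let $L_c$ send $\lambda$ to $\lambda-c$, or to
zero if there is no such corner, and put $L:=\sum_{c>a}L_c$. Suppose that the
removals recorded by $\G_a$ are $(u_1,a_1),\dots,(u_j,a_j)$ in order of time.
Their joint density is
\begin{equation}\label{eq:density}
\frac1{P(\triangle_n)}\big\langle\emptyset,\;
e^{(1-u_j)L}L_{a_j}\cdots e^{(u_2-u_1)L}L_{a_1}e^{u_1L}\,
\triangle_n\big\rangle .
\end{equation}
To obtain $\Gamma_f(t)$, insert $G_0:=\sum_cf(c)L_c$ into this product at time
$t$, multiply by $H$, and sum and integrate over the recorded removals.

We use the fermionic representation of diagrams (see \cite{O}). Identify
$\lambda$ with $\bigwedge_{i=1}^n\mathbf v_{\lambda_i-i}$, where the
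$\mathbf v_c$ with $c\ge-n$ are basis vectors and $\mathbf v_c=0$ for $c<-n$.
Let $E_{c',c}$ be the matrix unit taking $\mathbf v_c$ to $\mathbf v_{c'}$,
acting on wedge products as a derivation. Then $L_c=E_{c-1,c}$. More generally,
$E_{c-q-1,c}$ removes the rim hook with contents $c-q,\dots,c$, up to sign, and
gives zero if there is none. Put
\[
G_q:=\sum_c\nabla^qf(c)\,E_{c-q-1,c}.
\]
For $q\le r$, this involves only indices greater than $x-r-1\ge a$. So it
commutes with every $L_c$ having $c\le a$. The commutation rule for matrix
units then gives
\[
[G_q,L]=\Big[G_q,\sum_cL_c\Big]=-G_{q+1}.
\]
Thus \eqref{eq:density}, with $G_q$ inserted at time $t$, is continuous as $t$
passes each $u_i$. Its derivative in $t$ is obtained by inserting $-G_{q+1}$
instead. Hence $\Gamma_f^{(q)}(t)$ is obtained by inserting $(-1)^qG_q$.

Replace $H$ by $\|H\|_\infty$, and the matrix entries of $G_q$ by their
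absolute values. Integrating out the recorded removals gives
\[
|\Gamma_f^{(q)}(t)|\le\|H\|_\infty\sum_{|c|\le n}|\nabla^qf(c)|\;
\E\,\frac{P(\lambda_t^{c})}{(1-t)^{q+1}P(\lambda_t)},
\]
where $\lambda_t^c$ is $\lambda_t$ without the rim hook, and the ratio is zero
if there is none. Remove the hook one cell at a time. The ratio becomes a
product of $q+1$ factors $P(\mu-c')/((1-t)P(\mu))$, with $c'\ge n-3b$. By
\eqref{eq:kerov}, each factor is at most
\[
\frac{K^4\im R_\mu(c'+iK^4)}{1-t}\le K^4(1-K^{-8})^{-r}\,|U_t(c'+iK^4)|.
\]
On $\cR$ this is at most $CK^4\varrho$. Each factor is always at most $2N$, and
$(2N)^{r+1}\P(\cR^c)\le1$. The lemma follows.
\end{proof}

Smoothness lets us recover a value of $\Gamma_f$ from a time average. Let
$K':=K/(K-1)$.

\begin{lemma}[Conditional rates]\label{L:rate}
Let $F$ be an $\ell$-step at $x$. Let $H$ be bounded and
$\G_{x-\ell}$-measurable, with $\E H=0$. Then for $0\le s\le\tau_\ell$,
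\[
|\Gamma_F(s)|\le K^C\varrho\,\|H\|_{K'}+e^{-r}\|H\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $g$ be one of the bumps in \eqref{eq:dyadic}. Let $\ell'\ge\ell$ be its
scale, and put $\tau:=\tau_{\ell'}$. By Lemma \ref{L:smooth} and Taylor's
theorem, $\Gamma_g$ differs on $[0,\tau]$ from a polynomial of degree less than
$r$ by at most
\[
\|H\|_\infty\,(CK^4\varrho)^{q+1}\big|_{q=r}\cdot6\ell'(A/\ell')^r\,\tau^r
\le n^C(CK^4A/\Theta)^r\|H\|_\infty\le e^{-2r}\|H\|_\infty.
\]
Let $w$ be the reproducing kernel at $s$ for such polynomials in $L^2[0,\tau]$,
so that $\int_0^\tau pw=p(s)$ for each of them. Legendre polynomials are
bounded by $1$, so $|w|\le\sum_{q<r}(2q+1)/\tau=r^2/\tau$. Extend $w$ by zero.
Then
\[
\Big|\Gamma_g(s)-\E\Big[H\sum_kg(c_k)w(t_k)\Big]\Big|
\le(1+r^2)e^{-2r}\|H\|_\infty.
\]
Since $\E H=0$, we may centre the sum. By H\"older's inequality and Corollary
\ref{C:lin}, the expectation is at most
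$K^C\ell'(r^2/\tau)\|H\|_{K'}\le K^C\varrho\|H\|_{K'}$ in modulus. Now sum over
the at most $CK$ bumps.
\end{proof}

\section{Finite speed of propagation}\label{S:speed}

The purpose of this section is to prove that $Z=X-Y$, evaluated on well
separated steps, behaves like a sequence of martingale differences.

\begin{prop}[Martingale property]\label{P:mart}
Let $F$ be an $\ell$-step at $x$, and let $t\le\tau_\ell$. Then
\begin{itemize}
\item[(i)] $Z(F,t)-\E[Z(F,t)\mid\G_{x+2\ell}]\prec1$;
\item[(ii)] $\E[\,\ol Z(F,t)\mid\G_{x-\ell}]\prec\ell$.
\end{itemize}
\end{prop}

Fix $\ell\in[\Theta,b]$ and $0<t\le\tau_\ell$. Put
$M:=\lceil K\varrho t\rceil+1$ and $\delta:=t/M$. Then
\begin{equation}\label{eq:M}
\delta\le\frac1{K\varrho},\qquad 2\le M\le\frac{2K\ell}\Theta,\qquad
2M\kappa\le\frac\ell2.
\end{equation}
For $1\le i\le M$, the {\bf batch} $B_i$ consists of the tokens with times in
$I_i:=((i-1)\delta,i\delta]$. For $i\le j$, the operation $O_{ij}$ performs, in
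lexicographic order, all meetings of pairs $k<k'$ with $k\in B_i$ and
$k'\in B_j$. We carry out
\[
O_{11},O_{12},\dots,O_{1M},\ O_{22},\dots,O_{2M},\ \dots,\ O_{MM}.
\]
Each token meets its partners in increasing order, so the values $e_k$ for
$k\in B_i$ are produced during $O_{ii}$. Tokens with times after $t$ are not
touched.

In the word, $O_{ii}$ reverses the order of the tokens of $B_i$, which are then
at the front. The later operations $O_{ij}$ carry them past
$B_{i+1},\dots,B_M$. Every meeting is thus a toggle, and the sequence of
toggles depends only on the sizes of the batches. It follows that {\em before
each operation, the current word is that of a uniform tableau, independent of
the times}.

Let $\cE$ be the following event: for all $i\le j$ and all $a\ge n-2b$, some
integer in $(a-\kappa,a]$ is not the value of any token of $B_i\cup B_j$ just
before $O_{ij}$. We call such an integer a {\bf gap}. The operation only
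permutes the values, so it has the same gaps before and after.

\begin{lemma}[Gaps]\label{L:gap}
We have $\P(\cE^c)\le e^{-K^4}$.
\end{lemma}

\begin{proof}
Let $i<j$. Just before $O_{ij}$, the tokens of $B_i\cup B_j$ are consecutive in
the word, and those in front of them form $B_{i+1},\dots,B_{j-1}$. The batch
sizes are exchangeable and independent of the word. So the multiset of values
of $B_i\cup B_j$ has the law of the multiset of $c_k$ with
$t_k\in I_{j-i}\cup I_{j-i+1}$. For $i=j$ the same holds with the time interval
$I_1$.

Consider the number of these $c_k$ that lie in $(a-\kappa,a]$. On $\cR$ its
compensator is at most $C\varrho\kappa\delta\le C\kappa/K$. By the exponential
supermartingale of a counting process, the probability that $\cR$ holds and
this number reaches $\kappa$ is at most $\exp(-\kappa+C\kappa/K)$. A union
bound over $i$, $j$ and integer $a$ finishes the proof.
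\end{proof}

At any stage, the {\bf $a$-part} of a batch is the set of pairs (time, value)
of its tokens with value at most $a$.

\begin{lemma}[Finite speed]\label{L:speed}
Let $a\ge n-2b$. On $\cE$ the following hold.
\begin{itemize}
\item[(i)] The set of pairs $(t_k,e_k)$ with $t_k\le t$ and $e_k\le a$ is a
deterministic function of the initial $(a+\ell/2)$-parts of the batches.
\item[(ii)] For each $i$, the initial $a$-parts of the batches are a
deterministic function of their $(a+\ell/2)$-parts just before $O_{ii}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that we know the $a'$-parts of $B_i$ and $B_j$ just before $O_{ij}$,
where $a'\ge n-2b$. We can then find the largest gap $v\le a'$, and
$v>a'-\kappa$. Tokens with values on opposite sides of $v$ never trade. So we
can carry out the operation on the $v$-parts alone, ordering the tokens by
their times. This determines the $(a'-\kappa)$-parts after the operation. If
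$i=j$, it also determines the pairs $(t_k,e_k)$ produced with
$e_k\le a'-\kappa$. Each meeting is an involution, so the same reasoning
applies backwards.

Along the operations that involve a given batch, $i+j$ strictly increases, and
it always lies in $[2,2M]$. Induction on $i+j$, upwards for (i) and downwards
for (ii), shows that the total loss is at most $2M\kappa\le\ell/2$.
\end{proof}

Next we show that stationarity survives conditioning on a distant part of the
tableau.

\begin{lemma}[Conditional stationarity]\label{L:stat}
Let $F$ be an $\ell$-step at $x$, and let $H$ be bounded and
$\G_{x-\ell}$-measurable. Then
\[
\big|\E[H\,X(F,t)]-t\,\Gamma_F(0)\big|\le n^Ce^{-K^4}\|H\|_\infty.
\]
\end{lemma}

\begin{proof}
Assume that $|H|\le1$, and put $\eps:=N\,\P(\cE^c)$. For a time interval $I$,
let $X_I:=\sum_{t_k\in I}F(e_k)$.

Fix $i<M$ and consider the stage just before $O_{ii}$. By Lemma
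\ref{L:speed}(ii), $H$ agrees on $\cE$ with a variable $H_i$, bounded by $1$,
that depends only on the current $(x-\ell/2)$-parts of the batches and on the
untouched tokens. For $i=1$ we take $H_1=H$.

The tokens of $B_i\cup B_{i+1}$ are now at the front of the word. Condition on
the times and current values of all other tokens. This determines the skew
shape $\triangle_n/\mu$ occupied by $B_i\cup B_{i+1}$. The times attached to
its cells are uniform in $I_i\cup I_{i+1}$, subject to decreasing along rows
and columns.

Let $\cE_i$ be the event that some integer $v\in(x-\kappa,x]$ is not the
content of any cell of $\triangle_n/\mu$. This event is determined by the
conditioning. It contains $\cE$, since $O_{ii}$ only permutes values and is
followed by $O_{i,i+1}$. On $\cE_i$, choose the largest such $v$, and let
$\Sigma$ be the part of $\triangle_n/\mu$ with contents above $v$. No cell of
$\Sigma$ is adjacent to a cell of the other part. So the timed filling of
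$\Sigma$ is conditionally uniform, and independent of $H_i$.

For $I\subseteq I_i\cup I_{i+1}$, only tokens from $\Sigma$ contribute to
$X_I$. In $O_{ii}$, $O_{i,i+1}$ and $O_{i+1,i+1}$ they trade only with each
other. Their values $e_k$ are therefore the first letters of the successive
promotions of a uniform standard tableau of shape $\Sigma$. Promotion is a
bijection on these tableaux, so all these letters have the same law. They are
independent of their times, which are uniform order statistics in
$I_i\cup I_{i+1}$. Hence there is a number $\gamma_i$ such that
\[
\E[H_i\ind_{\cE_i}X_I]=\gamma_i|I|
\qquad\text{for all intervals }I\subseteq I_i\cup I_{i+1}.
\]

In particular, both $\E[HX_{I_i}]$ and $\E[HX_{I_{i+1}}]$ are within $2\eps$ of
$\gamma_i\delta$. Chaining these bounds gives
$|\E[HX(F,t)]-\gamma_1t|\le4M^2\eps$.

It remains to identify $\gamma_1$. Given the conditioning for $i=1$, the
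expected number of times in $[0,h]$ is at most $Nh/\delta$. So for
$h\le\delta$,
\[
|\E[HX(F,h)]-\gamma_1h|\le\eps h/\delta.
\]
Since $e_1=c_1$, we have $X(F,h)=Y(F,h)$ unless $t_2\le h$, and this has
probability at most $N^2h^2$. Dividing by $h$ and letting $h\to0$ gives
$|\Gamma_F(0)-\gamma_1|\le\eps/\delta$. Now apply Lemma \ref{L:gap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:mart}]
{\it Part (i).} Let $\alpha$ be the final value of $F$. Then
$Z(F,t)=Z(F-\alpha,t)$, and $F-\alpha$ vanishes on $[x+\ell,\infty)$. By Lemma
\ref{L:speed}(i), $Z(F,t)$ agrees on $\cE$ with a $\G_{x+2\ell}$-measurable
variable, which we may take to be bounded by $2N$. The claim follows from Lemma
\ref{L:gap}.

{\it Part (ii).} Let $V$ be the conditional expectation in question, so that
$|V|\le4N$. Let $H$ be the centred version of $|V|^{K-2}V$. Then
\[
\|H\|_{K'}\le2\|V\|_K^{K-1},\qquad \|H\|_\infty\le2(4N)^{K-1}\le e^r.
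\]
By Lemmas \ref{L:stat} and \ref{L:rate}, and since $\varrho t\le\ell$,
\begin{align*}
\|V\|_K^K=\E[H\,Z(F,t)]
&\le1+\int_0^t|\Gamma_F(0)-\Gamma_F(s)|\,ds\\
&\le2+K^C\ell\,\|V\|_K^{K-1}.
\end{align*}
Hence $\|V\|_K\le2+K^C\ell$.
\end{proof}

\section{Induction on scales}

We can now transfer the bound of Corollary \ref{C:lin} from the tableau to the
network.

\begin{prop}[Smooth windows]\label{P:scale}
Let $t\le\tau_\ell$. Then $\ol X(g,t)\prec\ell$ for every $\ell$-bump $g$, and
$\ol Z(F,t)\prec\ell$ for every $\ell$-step $F$.
\end{prop}

\begin{proof}
Define
\[
\mathsf x(\ell):=\sup_{g,t}\|\ol X(g,t)\|_K,\qquad
\mathsf z(\ell):=\sup_{F,t}\|\ol Z(F,t)\|_K,
\]
with suprema over all $\ell$-bumps, all $\ell$-steps and all $t\le\tau_\ell$.

{\it From bumps to steps.} Let $F$ be an $\ell$-step at $x$ with final value
$\alpha$. Then $F^*:=\alpha\chi_{x+3\ell,\ell}$ is an $\ell$-step at $x+3\ell$,
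and $g:=F-F^*$ is an $\ell$-bump. Condition the identity
\[
\ol Z(F,t)=\ol X(g,t)-\ol Y(g,t)+\ol Z(F^*,t)
\]
on $\G_{x+2\ell}$. Apply Proposition \ref{P:mart}(i) to $F$, Proposition
\ref{P:mart}(ii) to $F^*$, and Corollary \ref{C:lin} to $g$. We obtain
\begin{equation}\label{eq:zx}
\mathsf z(\ell)\le\mathsf x(\ell)+K^C\ell.
\end{equation}

{\it From steps to larger bumps.} Suppose that $\ell\ge\Theta^2$, and let $g$
be an $\ell$-bump at $x$. Put $\ell':=\ell/\Theta$ and
$t':=t/\Theta\le\tau_{\ell'}$. By \eqref{eq:split} and Corollary \ref{C:lin},
\begin{equation}\label{eq:xz}
\|\ol X(g,t)\|_K\le\Theta\,\|\ol Z(g,t')\|_K+K^C\ell.
\end{equation}
Let $x_i:=x+i\ell'/2$, and define
\[
\psi_i:=\chi_{x_i,\ell'/2}-\chi_{x_{i+1},\ell'/2},\qquad
F_i(u):=\frac\Theta A\int_{-\infty}^u\psi_i\,g'.
\]
The $\psi_i$ with $-1\le i<8\Theta$ sum to $1$ on the support of $g$, so
$g=(A/\Theta)\sum_iF_i$. We have $|F_i|\le1$, and by the Leibniz rule, for
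$1\le q\le r+1$,
\[
|F_i^{(q)}|\le\frac1{\ell'}\Big(\frac A{2\ell'}+\frac A\ell\Big)^{q-1}
\le\Big(\frac A{\ell'}\Big)^q.
\]
Thus $F_i$ is an $\ell'$-step at $x_i$ for $i\ge0$, and $F_{-1}$ is an
$\ell'$-step at $x$. For $i\ge0$ set
\[
\zeta_i:=\E[\,\ol Z(F_i,t')\mid\G_{x_i+2\ell'}]
-\E[\,\ol Z(F_i,t')\mid\G_{x_i-\ell'}].
\]
Then $\|\zeta_i\|_K\le2\mathsf z(\ell')$, and
$\ol Z(F_i,t')-\zeta_i\prec\ell'$ by Proposition \ref{P:mart}. Since
$x_i+2\ell'=x_{i+6}-\ell'$, the $\zeta_i$ with $i$ in a fixed class modulo $6$
are martingale differences. Apply \eqref{eq:burk} to each class, and bound the
term $i=-1$ by $\mathsf z(\ell')$. This gives
\[
\|\ol Z(g,t')\|_K\le\frac A\Theta
\Big(CK\sqrt\Theta\,\mathsf z(\ell')+K^C\ell\Big).
\]
Now $CAK\sqrt\Theta=10CK^9\le\Theta/2$. Using \eqref{eq:xz}, and then
\eqref{eq:zx} at scale $\ell'$, we find that
\begin{equation}\label{eq:rec}
\frac{\mathsf x(\ell)}{\ell}\le\frac12\,\frac{\mathsf x(\ell')}{\ell'}+K^C,
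\end{equation}
where $C$ does not depend on $\ell$.

{\it The smallest scales.} Suppose that $\Theta\le\ell<\Theta^2$. Let $g$ be an
$\ell$-bump at $x$, and use the notation of Section \ref{S:speed}. During
$O_{11}$ no token crosses a gap. So on $\cE$, only cells of the first batch
with contents in $[x-\kappa,x+4\ell+\kappa]$ contribute to $X(g,\delta)$. The
numbers of cells of a skew shape on adjacent diagonals differ by at most $1$.
Each of these diagonals is within $\kappa$ of a gap, so it holds at most
$\kappa$ cells of the batch. Hence $X(g,\delta)\prec1$. By \eqref{eq:split} and
\eqref{eq:M}, $\mathsf x(\ell)\le K^C$.

Iterating \eqref{eq:rec} now gives $\mathsf x(\ell)\le K^C\ell$ for all $\ell$,
and \eqref{eq:zx} gives the bound on $\mathsf z(\ell)$.
\end{proof}

\section{Local semicircle law}\label{S:local}

We first pass to sharp cutoffs and arbitrary times.

\begin{lemma}[Half-lines]\label{L:half}
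Let $x\ge n-b+\Theta$ and $t\in[0,1]$. Put $T:=1+\varrho t$, and let $\ell$ be
the least number of the form $2^i\Theta$ with $\ell\ge\Theta T$.
\begin{itemize}
\item[(i)] If $\ell\le b/3$, then
$\ol X(\ind_{[x,\infty)},t)-\ol Y(\chi_{x,\ell},t)\prec T$.
\item[(ii)] If $\ell>b/3$, then $\ol X(\ind_{[x,\infty)},t)\prec T$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\ell\le2\Theta T$ and $t\le\tau_\ell$. Let $g$ be an $\ell'$-bump
with $\ell'\le\ell$. Using \eqref{eq:split} with
$j=1+\lfloor t/\tau_{\ell'}\rfloor$, and then Proposition \ref{P:scale}, we get
\begin{equation}\label{eq:long}
\ol X(g,t)\prec T.
\end{equation}
The $\Theta$-bump $g_0:=\chi_{x-\Theta,\Theta}-\chi_{x,\Theta}$ satisfies
$0\le\ind_{[x,\infty)}-\chi_{x,\Theta}\le g_0$. By \eqref{eq:site} we have
$\E X(g_0,t)\le C\Theta T$, so $X(g_0,t)\prec T$. We may therefore replace the
indicator by $\chi_{x,\Theta}$.

Each $\chi_{x,\ell'}-\chi_{x,2\ell'}$ is an $\ell'$-bump. After at most $CK$
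uses of \eqref{eq:long}, we may replace $\chi_{x,\Theta}$ by $\chi_{x,\ell_*}$,
where $\ell_*$ is the largest number $2^i\Theta\le\min(\ell,b)$. In case (i) we
have $\ell_*=\ell$, and $\ol Z(\chi_{x,\ell},t)\prec T$ by Proposition
\ref{P:scale}. In case (ii) we have $\ell_*>b/3$. Then $\chi_{x,\ell_*}$ agrees
on $[-n,n]$ with the bump $\chi_{x,\ell_*}-\chi_{x+3\ell_*,\ell_*}$, and
\eqref{eq:long} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Splitting $I$ and $J$, and using the symmetry $y\mapsto-y$, we may assume that
$m\le N/2$ and $J\subseteq[0,1]$. Put
\[
p:=\P(y_1\in J),\qquad p_*:=\max_{y\in J}\P(y_1=y).
\]
By \eqref{eq:mean} it is enough to show that
\begin{equation}\label{eq:goal}
\big|\#\{k\in I:y_k\in J\}-mp\big|\le K^C\big(1+\sqrt{mp}+mp_*\big).
\end{equation}
This depends on $J$ only through the sites it contains, so there are at most
$n^6$ cases. We prove each case with failure probability at most $CK^{-K}$,
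which suffices. By stationarity we may take $I=\{1,\dots,m\}$. We may also
assume that $J$ contains a site.

Let $x/n$ and $(x'-1)/n$ be the smallest and largest sites in $J$. Put
$f:=\ind_{[x,x')}$, and choose $b:=n-x+\Theta$. By \eqref{eq:site} and the
concavity of $\sqrt{1-y^2}$,
\begin{equation}\label{eq:compare}
\varrho\le C\Theta Np_*,\qquad (x'-x)\,p_*\le Cp.
\end{equation}
We claim that for every $t\in[0,1]$, in the notation of Lemma \ref{L:half},
\begin{equation}\label{eq:cont}
\ol X(f,t)\prec T+\sqrt{(x'-x)\varrho t}.
\end{equation}
This is immediate in case (ii) of that lemma. In case (i) we must bound
$\ol Y(\tilde f,t)$, where $\tilde f:=\chi_{x,\ell}-\chi_{x',\ell}$. Now
$Y(\tilde f,t)$ is $\int_0^t\rho_s(\tilde f)\,ds$ plus a martingale. The
centred integral is $\prec T$ by Corollary \ref{C:lin}. On $\cR$ the martingale
has predictable quadratic variation at most $C(x'-x+\ell)\varrho t$, and
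$\ell\varrho t\le2\Theta T^2$. So \eqref{eq:cont} follows from
\eqref{eq:rosen}.

Finally let $t^\pm:=\max(0,m\pm K^2\sqrt m)/N\in[0,1]$. By Bernstein's
inequality, $t^-\le t_m\le t^+$ outside an event of probability
$2e^{-K^2/C}\le K^{-K}$. When this holds,
\[
X(f,t^-)\le\#\{k\le m:y_k\in J\}\le X(f,t^+).
\]
The means of the outer terms are within $K^2p\sqrt m\le K^2\sqrt{mp}$ of $mp$.
Since $Nt^\pm\le2K^2m$, the bound \eqref{eq:goal} follows from
\eqref{eq:compare} and \eqref{eq:cont}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rate}]
For the upper bound take $K=(\log n)^2$ in Theorem \ref{T:local}, and note that
$\sqrt m$ and $m/n$ are at most $n$. For the lower bound, some site $y$ carries
at least $N/(n-1)$ swaps; take $R=[0,1]\times\{y\}$.
\end{proof}

\section{Coupling with independent swaps}

\begin{proof}[Proof of Theorem \ref{T:couple}]
Let $u_1,\dots,u_N$ be independent uniform variables on $[0,1]$, independent of
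the times. Let $\xi_k$ be the $u_k$-quantile of $\semi$. Generate the word of
$Q$ by letting $c_k$ be the $u_k$-quantile of its conditional law given
$c_1,\dots,c_{k-1}$, and read the network from $Q$ as in Section \ref{S:EG}.
This coupling does not depend on $K$. In continuous time, each removal carries
a fresh uniform mark, and the content removed is the corresponding quantile of
the normalized rate measure just before the removal.

Take $b=3n$, so that $\varrho=\sqrt3\,n$. Fix an integer $x\in[-n,n]$ and a
time $t\in[0,1]$, and define $T$ and $\ell$ as in Lemma \ref{L:half}. Put
\[
p:=\semi[x/n,1],\qquad W:=\#\{k:t_k\le t,\ \xi_k\ge x/n\}.
\]
We claim that
\begin{equation}\label{eq:couple}
X(\ind_{[x,\infty)},t)-W\prec T.
\end{equation}
By \eqref{eq:mean} the mean of the left side is $O(T)$, so we may centre both
terms. If $\ell>n$, then $n\le2\Theta T$. The binomial variable $W$ satisfies
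$\ol W\prec n$, and the claim follows from Lemma \ref{L:half}(ii).

Suppose that $\ell\le n$, and let $F:=\chi_{x,\ell}$. By Lemma \ref{L:half}(i)
it is enough to bound the centred version of
\[
Y(F,t)-W=\cM_t+\int_0^t\phi_s\,ds,\qquad
\phi_s:=\rho_s(F)-p\,\rho_s(1).
\]
Here $\cM$ is a martingale with jumps $F(c_k)-\ind\{u_k\ge1-p\}$. The constant
$1$ agrees on $[-n,n]$ with the step $\chi_{-2n,\ell}$. So
$\ol{\phi_s}\prec n$ by Corollary \ref{C:lin}, and the centred integral is
$\prec T$.

To bound $\cM$ we need the mean of $\phi_s$. We have $\E\rho_s(1)=N$, and
$\E\rho_s(F)=\Gamma_F(s)$ with $H=1$. Lemma \ref{L:smooth} with $q=1$ gives
\[
|\Gamma_F(s)-\Gamma_F(0)|\le K^Cn^2s\le K^Cn\ell.
\]
Also $\Gamma_F(0)=N\,\E F(e_1)=Np+O(n\ell)$ by \eqref{eq:mean}. Hence
$\phi_s\prec n\ell$.

The indicators $\ind\{c_k\ge x\}$ and $\ind\{u_k\ge1-p\}$ are both increasing
in the mark. So removals at which they differ occur at rate
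$|\rho_s([x,\infty))-p\,\rho_s(1)|$. Moreover $F$ differs from
$\ind_{[x,\infty)}$ only on $[x,x+\ell]$. Using Lemma \ref{L:rigid}(i), we get
\[
\frac d{ds}\langle\cM\rangle_s\le|\phi_s|+2\rho_s([x,x+\ell])\prec n\ell.
\]
Thus $\langle\cM\rangle_t\prec T^2$, and \eqref{eq:rosen} proves
\eqref{eq:couple}.

By a union bound, outside an event of probability $e^{-K}/2$, the left side of
\eqref{eq:couple} is at most $K^C(1+nt)$ in modulus for all integers
$x\in[-n,n]$ and all $t\in\{1/N,2/N,\dots,1\}$. By binomial tail bounds, the
following also hold outside an event of probability $e^{-K}/2$:
\begin{itemize}
\item each interval $[(j-1)/N,j/N]$ contains at most $K^2$ of the times;
\item $t_m\le2K^2m/N$ for every $m$;
\item each interval $[x/n,(x+1)/n]$ contains at most $K^2(1+m/n)$ of
$\xi_1,\dots,\xi_m$, for every $m$.
\end{itemize}
Given $m$, take $t=\lceil Nt_m\rceil/N$. The first two properties give the
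bound of the theorem for $J=[x/n,1]$. Taking differences, and using the third
property to round the endpoints, gives it for every interval.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:bridge}]
Take $K=\log n$ in Theorem \ref{T:couple}. If the constant in the corollary is
large enough, the coupling error is $o(\sqrt m)$. The result follows from
Donsker's theorem for the empirical process of $\xi_1,\dots,\xi_m$.
\end{proof}

\end{document}
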